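# Linear syzygies on general polarized abelian varieties of type $(1,\dots,1,d)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear strand of the minimal free resolution of a general polarized abelian $g$-fold of type $(1,\dots,1,d)$ has length $(1+O(1/g))\,d/2^g+O(1)$, uniformly in $d$. Asymptotically, this is the shortest length that the Hilbert function allows. We also show that the Betti numbers governing property $(N_p)$ are asymptotically those predicted by maximal rank, with a transition at $d=(p+2)2^g$.

## 1. Introduction

All varieties are defined over $\mathbb C$.

Let $L$ be an ample line bundle on an abelian variety $X$ of dimension $g$, and put $d=h^0(L)$. The minimal free resolution of $\bigoplus_{q\ge 0}H^0(L^q)$ over $\operatorname{Sym}H^0(L)$ is described by the Koszul cohomology groups $K_{p,q}(X,L)$, whose dimensions we denote by $b_{p,q}$. Property $(N_p)$ means that $K_{i,q}=0$ for $i\le p$ and $q\ge2$. The groups $K_{p,1}$ form the *linear strand*: the quadrics through $X$, their linear syzygies, and so on.

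For general primitive polarizations, Ito proved the following. The case $p=0$ was conjectured by Fuentes García [FG].

**Theorem 1.1** ([I1, Theorem 1.3]). *A general polarized abelian $g$-fold of type $(1,\dots,1,d)$ satisfies $(N_p)$ if $d\ge\sum_{i=0}^g(p+2)^i$.*

This bound is optimal for $p=0$, where it agrees with a dimension count. For $p>0$ the dimension count suggests a much smaller threshold. In large dimension, $b_{p+1,1}-b_{p,2}$ changes sign near
$$d=(p+2)\,2^g .$$
If the Koszul differential has maximal rank, then $K_{p+1,1}$ vanishes below this threshold and $K_{p,2}$ vanishes above it. This would be an analogue for abelian varieties of Green's conjecture for general canonical curves.

Our main theorem proves the first of these two vanishings with the optimal leading constant, for all $p$ and $d$ at once.

**Theorem 1.2.** *There is an absolute constant $C$ with the following property. Let $p\ge0$, and let $(X,L)$ be a general polarized abelian $g$-fold of type $(1,\dots,1,d)$. Then*

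1. *$K_{p+1,1}(X,L)=0$ if $d\le(1-C/g)(p+2)2^g$;*
2. *$K_{p+1,1}(X,L)\ne0$ if $d\ge(p+2)(2^g+1)$.*

*In particular, as $g\to\infty$ the linear strand has length $(1+O(1/g))\,d/2^g+O(1)$, uniformly in $d$.*

Part (2) is elementary and holds for every polarized abelian variety with $h^0(L)=d$. So a general one of type $(1,\dots,1,d)$ has asymptotically the shortest possible linear strand. That strand occupies a proportion of about $2^{-g}$ of the resolution. For high powers of a fixed line bundle, the proportion tends to $1$ [EL].

The same method gives the Betti numbers on both sides of the threshold.

**Theorem 1.3.** *Let $(X,L)$ be a general polarized abelian $g$-fold of type $(1,\dots,1,d)$. For $p\ge0$ put*
$$\lambda=\frac{d}{(p+2)2^g},\qquad D=\dim\Big(\bigwedge\nolimits^pH^0(L)\otimes H^0(L^2)\Big)=2^gd\binom dp .$$
*As $g\to\infty$, uniformly for all $d,p$ with $\lambda\ge1/2$, we have*
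$$\frac{b_{p+1,1}}D=\max(\lambda-1,0)+O\Big(\frac\lambda g\Big),\qquad \frac{b_{p,2}}D=\max(1-\lambda,0)+O\Big(\frac\lambda g\Big),$$
*and $\sum_{q\ge3}b_{p+2-q,q}=O((3/4)^g)\,D$.*

Thus, for fixed $\eta>0$ and $d\ge(1+\eta)(p+2)2^g$, all but a proportion $O(1/g)$ of the syzygies of degree $p+2$ are linear. We do **not** prove that $K_{p,2}$ is exactly zero in this range. Whether $(N_p)$ itself holds there is left open; see Remark 5.2.

We now describe the proof. We degenerate $X$ so that its abelian part is an elliptic curve $E$, as Debarre, Hulek and Spandaw do in [DHS]. In the limit, a linear syzygy becomes a tuple of sections $f_1,\dots,f_n$ on $E^n$, where $n=p+2$. Each difference $f_i-f_j$ vanishes on $2^g-1$ translates of the diagonal $x_i=x_j$, indexed by a subset $S\subset\mathbb Z^{g-1}$. We must show that the $f_i$ are equal.

Effective divisors on an abelian variety are nef, so a nonzero section cannot vanish on too many translated diagonals. If $f_1\ne f_2$, we use this to restrict $f_1-f_2$ to smaller and smaller intersections of translated diagonals while keeping it nonzero. Each restriction joins two clusters of points in $\mathbb Z^{g-1}$. Once $1$ and $2$ lie in the same cluster we have $f_1=f_2$ there, a contradiction.

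The difficulty is that large clusters may overlap, so that different ways of joining them define the same divisor. We control the overlaps at every scale by the Babenko–Beckner inequality. This is what makes the result uniform in $p$.

Section 2 contains notation and dimension counts. Section 3 carries out the degeneration, and Section 4 proves the statement on $E^n$. In Section 5 we deduce Theorems 1.2 and 1.3 and compare them with earlier results. The Appendix proves a convolution inequality.

## 2. Preliminaries

Let $(X,L)$ be a polarized abelian $g$-fold, $V=H^0(L)$, $d=\dim V$ and $n=p+2$. The groups $K_{n-q,q}(X,L)$ are the cohomology groups of the Koszul complex [Gr]
$$0\to\bigwedge\nolimits^nV\to\bigwedge\nolimits^{n-1}V\otimes V\xrightarrow{\ \partial\ }\bigwedge\nolimits^{n-2}V\otimes H^0(L^2)\to\bigwedge\nolimits^{n-3}V\otimes H^0(L^3)\to\cdots .$$
For $q\ge1$, the term containing $H^0(L^q)$ has dimension $D_q=q^gd\binom d{n-q}$. In particular $D_2=D$.

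The first map is injective, so $b_{p+1,1}=\dim\ker\partial-\binom dn$. This number depends only on the polarization and is upper-semicontinuous in families. The moduli space of polarized abelian varieties of a given type is irreducible [BL, Chapter 8], so a general member attains the minimum.

**Lemma 2.1.** *Let $\lambda=d/(2^gn)$.*

1. *If $d\ge(2^g+1)n$, then $b_{p+1,1}>0$.*
2. *If $g\ge2$ and $\lambda\ge1/2$, then $D_{q+1}\le4(3/4)^gD_q$ for $q\ge2$, and*
$$|b_{p+1,1}-b_{p,2}-(\lambda-1)D|\le5(3/4)^gD .$$

*Proof.* We have $D_1-\binom dn=\lambda'D$, where
$$\lambda'=\frac{(d+1)(d-p)}{2^gnd}.$$
The space of cycles in $\bigwedge^{n-2}V\otimes H^0(L^2)$ has dimension between $D-D_3$ and $D$. Hence
$$(\lambda'-1)D\le b_{p+1,1}-b_{p,2}\le(\lambda'-1)D+D_3 .$$
In (1) we have $\lambda'>1$. In (2) we have $|\lambda'-\lambda|\le\lambda n/d=2^{-g}$, and for $q\ge2$
$$D_{q+1}\le(3/2)^g\frac n{d-n}D_q\le4(3/4)^gD_q .\qquad\square$$

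All functions on $\mathbb Z^h$ below are finitely supported. We write $*$ for convolution, $\delta_w$ for the indicator function of $w$, $\tilde f(w)=f(-w)$, and $\hat f(\xi)=\sum_wf(w)e^{-2\pi iw\cdot\xi}$. Integrals of Fourier transforms are over $(\mathbb R/\mathbb Z)^h$. Put
$$Q=\{0,1\}^h,\qquad S_h=Q\cup(-Q),\qquad\kappa=2^{-h}1_Q,\qquad\omega(\xi)=|\hat\kappa(\xi)|=\prod_{j=1}^h|\cos\pi\xi_j| .$$
Note that $|S_h|=2^{h+1}-1$. The following lemma is proved in the Appendix.

**Lemma 2.2.** *Let $r\ge0$ be a function on $\mathbb Z^h$ with $\hat r\ge0$. Then*
$$\int(\hat r\omega)^5\le(0.99)^h\,\hat r(0)\int(\hat r\omega)^4 .$$

## 3. Degeneration of linear syzygies

Let $g\ge2$ and $h=g-1$. Put $E=\mathbb C/(\mathbb Z+di\mathbb Z)$. The functions
$$\vartheta_j(x)=\sum_{k\equiv j\bmod d}e^{-\pi k^2+2\pi ikx}\qquad(j\in\mathbb Z/d\mathbb Z)$$
form a basis of $V=H^0(E,A)$ for a line bundle $A$ of degree $d$. Choose $\alpha\in\mathbb R^h$ such that $1,\alpha_1,\dots,\alpha_h$ are linearly independent over $\mathbb Q$. Then $\iota(v)=\alpha\cdot v$ defines an injective homomorphism $\iota:\mathbb Z^h\to E$.

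We identify $\bigwedge^{n-1}V\otimes V$ with the space of sections $F(x_1,\dots,x_n)$ of $A^{\boxtimes n}$ that are alternating in $x_2,\dots,x_n$. For a finite set $S=-S\subset\mathbb Z^h$, let $Z(S)$ be the subspace defined by
$$F(x_1,x_2,x_3,\dots,x_n)+F(x_2,x_1,x_3,\dots,x_n)=0\quad\text{whenever }x_2-x_1\in\iota(S).\tag{3.1}$$
It contains $\bigwedge^nV$.

**Proposition 3.1.** *A general polarized abelian $g$-fold of type $(1,\dots,1,d)$ satisfies*
$$b_{n-1,1}\le\dim Z(S_{g-1})-\binom dn .$$

*Proof.* Let $B$ be the symmetric bilinear form with
$$B(u,u)=\sum_iu_i^2+\sum_{i<j}(u_i-u_j)^2 .$$
For $T>0$ put
$$\tau=\begin{pmatrix}i&{}^t\alpha\\ \alpha&iTB\end{pmatrix},\qquad X_T=\mathbb C^g/\big(\mathbb Z^g+\tau(d\mathbb Z\oplus\mathbb Z^h)\big).$$
The theta line bundle of $\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$ pulls back to a line bundle $L_T$ of type $(1,\dots,1,d)$ on $X_T$. Splitting Riemann's theta series according to the class of the first summation index modulo $d$ gives a basis of $H^0(L_T)$. Hence we have an isomorphism $V\to H^0(L_T)$,
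$$f\longmapsto\sum_{u\in\mathbb Z^h}e^{-\pi TB(u,u)+2\pi iu\cdot y}f(x+\alpha\cdot u),\qquad(x,y)\in\mathbb C\times\mathbb C^h .$$

Let $Z_T\subset\bigwedge^{n-1}V\otimes V$ be the kernel of $\partial$ for $(X_T,L_T)$. Up to a nonzero constant, $\partial$ is multiplication in the first two tensor factors. Take $F\in Z_T$ and $v\in\mathbb Z^h$. The coefficient of $e^{2\pi iv\cdot y}$ in $\partial F$ vanishes, which gives
$$\sum_{u\in\mathbb Z^h}e^{-2\pi TB(u,u-v)}F\big(x+\alpha\cdot u,\ x+\alpha\cdot(v-u),\ x_3,\dots,x_n\big)=0.\tag{3.2}$$

Now let $v\in Q$. We have
$$B(u,u-v)=\sum_\ell\ell(u)\big(\ell(u)-\ell(v)\big),$$
where $\ell$ runs over the linear forms $u_i$ and $u_i-u_j$ with $i<j$. Since $\ell(v)\in\{0,\pm1\}$, every summand is nonnegative. If all summands vanish, then $u_i\in\{0,v_i\}$ for every $i$, and $u_i=u_j$ whenever $v_i=v_j$. Therefore $B(u,u-v)\ge0$, with equality exactly for $u=0$ and $u=v$.

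Choose $T_k\to\infty$ such that the $Z_{T_k}$ have constant dimension and converge in the Grassmannian to a subspace $Z_\infty$. Each $F\in Z_\infty$ is a limit of elements $F_k\in Z_{T_k}$. Because $\alpha$ is real, the values of $F_k$ occurring in (3.2) are bounded uniformly in $u$ and $k$. So we may pass to the limit term by term.

For $v\in Q\setminus\{0\}$, the limit is (3.1) along $x_2-x_1=\iota(v)$. For $v=0$, it is $F(x,x,x_3,\dots,x_n)=0$. The condition for $-v$ is equivalent to the one for $v$. Thus $Z_\infty\subset Z(S_h)$, and the proposition follows by semicontinuity. $\square$

## 4. On sections over powers of an elliptic curve

In this section $E$ is any elliptic curve, $A$ is a line bundle of degree $d\ge1$ on $E$, and $\iota:\mathbb Z^h\to E$ is an injective homomorphism. We fix a set $S$ with
$$0\in S=-S\subset S_h,\qquad s:=|S|\ge2^h .$$

**Theorem 4.1.** *There is an absolute constant $C_0$ with the following property. Assume that*
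$$0<\varepsilon\le1/10,\qquad h\varepsilon\ge C_0,\qquad n\ge2,\qquad d\le(1-9\varepsilon)ns .$$
*Let $f_1,\dots,f_n\in H^0(E^n,A^{\boxtimes n})$ satisfy $f_i=f_j$ on $\{x_j-x_i=\iota(v)\}$ for all $i\ne j$ and all $v\in S$. Then $f_1=\dots=f_n$.*

The proof occupies the rest of this section. Suppose the conclusion fails. After renumbering, $G:=f_1-f_2\ne0$.

Put
$$\Gamma=4^{\lceil3/\varepsilon\rceil},\qquad\theta=\frac{\varepsilon}{3000\,\Gamma}.$$
The logarithms of $\Gamma$, $1/\varepsilon$ and $1/\theta$ are $O(1/\varepsilon)$. We can therefore choose $C_0$ so that $h\varepsilon\ge C_0$ implies
$$\frac{192\,\Gamma}{\varepsilon}(0.99)^h\le\frac14,\qquad\frac{2100}{\varepsilon\theta^3}(0.96)^h\le\frac{\varepsilon^2}4.\tag{4.1}$$

### Configurations

A *configuration* consists of a partition of $\{1,\dots,n\}$ into *clusters*, together with points $w_1,\dots,w_n\in\mathbb Z^h$. We require each cluster to be connected in the graph that joins $i$ and $j$ when $w_j-w_i\in S$. The *locus* of the configuration is
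$$Y=\{x\in E^n\mid x_j-x_i=\iota(w_j-w_i)\text{ whenever }i,j\text{ lie in the same cluster}\}.$$
It is a translate of an abelian subvariety. If $i$ and $j$ lie in the same cluster, then $f_i=f_j$ on $Y$. We call the configuration *live* if $G|_Y\ne0$.

A *link* from a cluster $I$ is a triple $(i,j,v)$ with $i\in I$, $j\notin I$ and $v\in S$. Its *target* is the cluster $J$ containing $j$, and its *shift* is $w=w_i+v-w_j$. To *merge* along the link, we translate the points of $J$ by $w$ and replace $I,J$ by $I\cup J$. The new locus is the prime divisor $\{x_j-x_i=\iota(v)\}$ of $Y$. Since $\iota$ is injective, different pairs $(J,w)$ give different divisors.

**Lemma 4.2.** *Let $I$ be a cluster of size $m<n$ in a live configuration. At most $dm(n-m)/n$ pairs $(J,w)$ give a configuration that is not live.*

*Proof.* Suppose that $G|_Y$ vanishes on $z$ of these divisors. Subtracting them from the divisor of $G|_Y$ leaves an effective divisor on $Y$, which is nef.

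Fix $y\in Y$ and consider the map $E\to Y$ given by $x\mapsto y+(k_1x,\dots,k_nx)$, where $k_i=n-m$ for $i\in I$ and $k_i=-m$ otherwise. The pullback of $A^{\boxtimes n}$ has degree $d\sum k_i^2=dm(n-m)n$. Each of the $z$ divisors pulls back with degree $n^2$. Hence $zn^2\le dm(n-m)n$. $\square$

Put $\mu=1_S/s$ and $\sigma=(\kappa*\tilde\kappa)^{*2}$, so that $\hat\sigma=\omega^4$. Since $\mu\le\kappa+\tilde\kappa$, every function $f\ge0$ satisfies
$$(f*\mu^{*k})(0)\le2^k\int|\hat f|\,\omega^k.\tag{4.2}$$

To a configuration we attach
$$c_I=\sum_{i\in I}\delta_{w_i},\qquad\rho_I=c_I*\tilde c_I,\qquad r=\frac1n\sum_I\rho_I,\qquad\Phi=(r^{*4}*\sigma)(0)=\int(\hat r\omega)^4 .$$
Note that $r\ge\delta_0$ and $\hat r=\frac1n\sum_I|\hat c_I|^2\ge0$. Moreover, $\hat r(0)$ is at most the size of the largest cluster.

The number of links from $I$ with target $J$ and shift $w$ is $\nu_{IJ}(w)$, where $\nu_{IJ}=c_I*\tilde c_J*1_S$. We measure the overlap of $I$ and $J$ by
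$$e_{IJ}=\frac1s\sum_w\nu_{IJ}(w)\big(\nu_{IJ}(w)-1\big)=s\,(\rho_I*\rho_J*\mu^{*2})(0)-|I||J|\ \ge0.\tag{4.3}$$

A merge with target $J$ and shift $w$ gives $\rho_{I\cup J}=\rho_I+\rho_J+\Delta$, where
$$\Delta=\tilde c_I*c_J*\delta_w+c_I*\tilde c_J*\delta_{-w}\ \ge0 .$$
So $r$ increases pointwise, by $\Delta/n$. To the link we attach two nonnegative numbers, computed with the function $r$ before the merge:
$$\phi=\frac4n(\Delta*r^{*3}*\sigma)(0)+\frac{44}{n^2}(\rho_I*\rho_J*r^{*2}*\sigma)(0),\qquad\psi=\frac sn(\Delta*r*\mu^{*2})(0).$$
We write $\langle\cdot\rangle$ for the mean over all links from $I$.

**Lemma 4.3.** *A merge increases $\Phi$ by at most $\phi$. If $|I|\le n/2$ and all clusters have size at most $M$, then*
$$\langle\phi\rangle\le\frac{16}{n|I|}(\rho_I*r^{*4}*\sigma*\mu)(0)+\frac{88M}{n^2}(\rho_I*r^{*3}*\sigma)(0),$$
$$\langle\psi\rangle\le\frac{4s}{n|I|}(\rho_I*r^{*2}*\mu^{*3})(0).$$

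*Proof.* The function $a=\hat\Delta/n$ is real, and $|a|\le2|\hat c_I||\hat c_J|/n\le\hat r$. Therefore
$$(\hat r+a)^4-\hat r^4\le4\hat r^3a+11\hat r^2a^2\le4\hat r^3a+\frac{44}{n^2}\hat r^2\hat\rho_I\hat\rho_J .$$
Integrating against $\omega^4$ proves the first statement.

There are $|I|(n-|I|)s$ links from $I$. Summing $\Delta$ with the weights $\nu_{IJ}(w)$ gives
$$\langle\Delta\rangle=\frac2{|I|(n-|I|)}\sum_{J\ne I}\rho_I*\rho_J*\mu\le\frac4{|I|}\,\rho_I*r*\mu .$$
The proportion of links with target $J$ is at most $2M/n$, so $\langle\rho_J\rangle\le2Mr$. Both bounds follow. $\square$

### The merging procedure

We start from the configuration whose clusters are singletons. It is live. Each cluster will be either *active* or *frozen*. If $n\ge2/\varepsilon$, the clusters $\{1\}$ and $\{2\}$ are frozen at the start and the others are active. If $n<2/\varepsilon$, all clusters start active.

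As long as there are at least two active clusters, we choose an active cluster $I$ of minimal size and take one of the following steps.

**(F)** If $\sum_{J\text{ active},\,J\ne I}e_{IJ}>\varepsilon n|I|$, freeze $I$.

**(M)** Otherwise, merge along a link from $I$ with the following three properties, where $J$ is its target. The new cluster is active.

- (M1) $J$ is active, and the new configuration is live.
- (M2) Before the merge, the clusters of size at least $|J|$ together contain more than $\varepsilon n$ indices.
- (M3) $\phi\le3\langle\phi\rangle/\varepsilon$ and $\psi\le3\langle\psi\rangle/\varepsilon$.

A *run* is a finite sequence of such steps. The next two lemmas hold for every run. We then use them to show that the link required in (M) always exists.

In a run, $|I|$ never decreases from one step to the next. Every merge has $|I|\le|J|$, and hence $|I|\le n/2$.

**Lemma 4.4.** *After a merge with $|I|=m$, every cluster has size at most $\Gamma m$.*

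*Proof.* Consider the merges up to and including this one. All of them have $|I|\le m$. After a merge with $|J|\ge m$, the indices of $I$ lie in a cluster of size greater than $m$, so they do not belong to $I$ in any later one of these merges. Thus
$$\sum_{\text{merges with }|J|\ge m}|I|\le n.\tag{4.4}$$

Suppose that some cluster has size greater than $\Gamma m$. Let $H=4^km$ with $0\le k<\lceil3/\varepsilon\rceil$, and consider the first merge that creates a cluster of size greater than $4H$. Its target has size greater than $3H$. By (M2), just before this merge the clusters with size in $(3H,4H]$ contain more than $\varepsilon n$ indices.

Let $P$ be one of these clusters. Trace it back to a singleton by passing at each merge to the target. The sizes along this chain increase by at most $H$ at a time, so the first member of size at least $H$ has size less than $2H$. The subsequent merges in the chain have $H\le|J|<4H$, and their values of $|I|$ add up to more than $|P|-2H>|P|/3$.

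Summing over $P$, the merges with $H\le|J|<4H$ contribute more than $\varepsilon n/3$ to (4.4). Summing over $k$ gives a contradiction. $\square$

**Lemma 4.5.** *Let $\Psi$ be the sum of $\psi$ over all merges of a run. Then $\Psi\le\varepsilon^2/4$, and at most $\varepsilon n/4$ indices are frozen by steps (F).*

*Proof.* For $t=1,2,4,\dots$, let *stage $t$* consist of the merges with $t\le|I|<2t$. Let $r_t$ and $\Phi_t$ be the values of $r$ and $\Phi$ after all merges of the run with $|I|<2t$. The initial values are
$$r_{1/2}=\delta_0,\qquad\Phi_{1/2}=\int\omega^4=(3/8)^h .$$

A merge in stage $t$ creates a cluster of size at least $2t$. Hence the clusters $I$ chosen in this stage are pairwise disjoint. Each is contained, with the same relative positions, in a cluster present at the end of the stage. Therefore
$$\frac1n\sum_{I\text{ in stage }t}\rho_I\le r_t.\tag{4.5}$$
Throughout the stage $r\le r_t$, and all clusters have size at most $2\Gamma t$ by Lemma 4.4. Combining (M3), Lemma 4.3 and (4.5), we obtain
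$$\Phi_t-\Phi_{t/2}\le\frac3\varepsilon\Big(\frac{16}t(r_t^{*5}*\sigma*\mu)(0)+\frac{176\,\Gamma t}n\Phi_t\Big).$$
By (4.2) and Lemma 2.2,
$$(r_t^{*5}*\sigma*\mu)(0)\le2\int(\hat r_t\omega)^5\le4\Gamma t\,(0.99)^h\,\Phi_t .$$
It follows that
$$\Phi_t-\Phi_{t/2}\le\frac\Gamma\varepsilon\Big(192\,(0.99)^h+528\,\frac tn\Big)\Phi_t .$$
If $t\le\theta n$, the right side is at most $\Phi_t/2$ by (4.1) and the definition of $\theta$. So $\Phi_t\le2t(3/8)^h$ in this range.

Let $t_0\ge1$ be the least power of two exceeding $\theta n$. Every cluster that takes part in a merge of stage $t_0$ or later has size greater than $\theta n$. So for $t\ge t_0$, each cluster after stage $t$ is a union of translates of at most $1/\theta$ clusters present before stage $t_0$. The Cauchy–Schwarz inequality gives $\hat r_t\le\hat r_{t_0/2}/\theta$. In all cases, then,
$$\Phi_t\le2t\,\theta^{-4}(3/8)^h.\tag{4.6}$$

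By (M3), Lemma 4.3, (4.5), (4.2) and Hölder's inequality, the contribution of stage $t$ to $\Psi$ is at most
$$\frac{12s}{\varepsilon t}(r_t^{*3}*\mu^{*3})(0)\le\frac{96s}{\varepsilon t}\int(\hat r_t\omega)^3\le\frac{96s}{\varepsilon t}\,\Phi_t^{3/4}.$$
Now $s\le2^{h+1}$ and $2(3/8)^{3/4}<0.96$. Hence (4.6) and (4.1) give
$$\Psi\le\frac{192\cdot2^{3/4}}{\varepsilon\theta^3}(0.96)^h\sum_{t=1,2,4,\dots}t^{-1/4}\le\frac{2100}{\varepsilon\theta^3}(0.96)^h\le\frac{\varepsilon^2}4 .$$

Finally, consider the sum of $e_{IJ}$ over unordered pairs of distinct active clusters. It is nonnegative and starts at $0$. By (4.3), a merge increases it by at most
$$s\sum_{J'}(\Delta*\rho_{J'}*\mu^{*2})(0)\le n^2\psi ,$$
where $J'$ runs over the other active clusters. Freezing $I$ decreases it by more than $\varepsilon n|I|$. So steps (F) freeze at most $n\Psi/\varepsilon\le\varepsilon n/4$ indices. $\square$

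**Lemma 4.6.** *A run that ends with at least two active clusters can be extended by one step.*

*Proof.* Let $I$ be an active cluster of minimal size $m$, so $m\le n/2$. Assume that (F) does not apply. We bound the proportion of the $m(n-m)s$ links from $I$ that violate one of the conditions.

By Lemma 4.5, at most $2\varepsilon n$ indices are frozen, including those frozen at the start. So a proportion at most $4\varepsilon$ of the links have a frozen target.

The clusters violating (M2) contain at most $\varepsilon n$ indices in total. They account for a proportion at most $2\varepsilon$.

Next consider the links with active target that give a configuration which is not live. Since $\nu\le1+\nu(\nu-1)$ for every real $\nu$, Lemma 4.2 and (4.3) bound their number by
$$\frac{dm(n-m)}n+s\sum_{J\text{ active},\,J\ne I}e_{IJ}\le\frac{dm(n-m)}n+s\varepsilon nm .$$
Their proportion is at most $d/(ns)+2\varepsilon\le1-7\varepsilon$.

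Thus a proportion at least $\varepsilon$ of the links satisfy (M1) and (M2). By Markov's inequality, a proportion at most $2\varepsilon/3$ violate (M3). $\square$

*Proof of Theorem 4.1.* Each step lowers the number of active clusters by one. By Lemma 4.6, we reach a live configuration with exactly one active cluster $I$.

Suppose $n<2/\varepsilon$. By Lemma 4.5 no index is frozen. So $1,2\in I$ and $G|_Y=0$, a contradiction.

Suppose $n\ge2/\varepsilon$. Then $|I|\ge(1-2\varepsilon)n$, and $\{1\}$ and $\{2\}$ are still clusters. The number $s(r*\mu^{*2})(0)$ starts at $1$. Since $r\ge\delta_0$, each merge increases it by at most $\psi$. Hence
$$\|c_I*1_S\|_2^2=s^2(\rho_I*\mu^{*2})(0)\le ns(1+\Psi).$$
By the Cauchy–Schwarz inequality, the set $\{w_i+v\mid i\in I,\ v\in S\}$ has at least
$$\frac{|I|^2s^2}{ns(1+\Psi)}\ge(1-5\varepsilon)ns>d$$
elements.

Choose $x\in Y$ with $G(x)\ne0$. As a function of $x_1$ alone, $G$ has at most $d$ zeros. So we can move $x_1$ to a point $x_i+\iota(v)$, with $i\in I$ and $v\in S$, while keeping $G(x)\ne0$. In the same way we then move $x_2$ to a point $x_j+\iota(v')$ with $j\in I$ and $v'\in S$. At the resulting point $f_1=f_i=f_j=f_2$, a contradiction. $\square$

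## 5. On general polarized abelian varieties of type $(1,\dots,1,d)$

We first apply Theorem 4.1 to the spaces $Z(S)$, which are defined by (3.1) for any $h$ and any injective $\iota$.

**Corollary 5.1.** *Under the assumptions of Theorem 4.1 on $S,\varepsilon,h,n,d$, we have $Z(S)=\bigwedge^nV$.*

*Proof.* Let $F\in Z(S)$. For a permutation $\pi$ with $\pi(1)=i$, put
$$f_i=\operatorname{sgn}(\pi)\,F(x_{\pi(1)},\dots,x_{\pi(n)}).$$
This does not depend on the choice of $\pi$, because $F$ is alternating in its last $n-1$ variables. Choosing $\pi$ with $\pi(1)=i$ and $\pi(2)=j$, we find
$$f_i-f_j=\operatorname{sgn}(\pi)\big(F(x_i,x_j,x_{\pi(3)},\dots)+F(x_j,x_i,x_{\pi(3)},\dots)\big).$$
By (3.1), Theorem 4.1 applies. So $f_1=f_2$, which says that $F$ is also alternating in $x_1,x_2$. $\square$

*Proof of Theorem 1.2.* Part (2) is Lemma 2.1 (1).

For (1), take $C=18C_0+1$. The statement is empty unless $g>C$. In that case put
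$$n=p+2,\qquad h=g-1,\qquad\varepsilon=C_0/h\le1/10 .$$
Since $9\varepsilon\le18C_0/g$ and $2^{-g}\le1/g$, the hypothesis gives
$$d\le(1-C/g)\,n2^g\le(1-9\varepsilon)\,n(2^g-1).$$
Corollary 5.1 applies to $S=S_{g-1}$, and Proposition 3.1 yields $b_{p+1,1}=0$.

For given $g$ and $d$ only finitely many $p$ are relevant, so one dense open subset of the moduli space works for all of them. $\square$

*Proof of Theorem 1.3.* Let $g>C$, and take $n$ and $\varepsilon$ as above. The idea is to impose further conditions of the form (3.1) until Corollary 5.1 applies, and then count them.

Let $s$ be the least odd integer with $s\ge2^g-1$ and $d\le(1-9\varepsilon)ns$. Then
$$s-(2^g-1)\le2^g\big(\max(\lambda-1,0)+O(\lambda/g)\big).\tag{5.1}$$
Define $h\ge g-1$ by $2^h\le s<2^{h+1}$. Regard $\mathbb Z^{g-1}$ as a coordinate subgroup of $\mathbb Z^h$, and extend $\iota$ to an injective homomorphism on $\mathbb Z^h$. Choose a set $S=-S$ of size $s$ with $S_{g-1}\subset S\subset S_h$. By Corollary 5.1, $Z(S)=\bigwedge^nV$.

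For each pair $\pm v\in S\setminus S_{g-1}$, condition (3.1) says that an element of
$$H^0(E,A\otimes t_{\iota(v)}^*A)\otimes\bigwedge\nolimits^{n-2}V$$
vanishes, where $t_{\iota(v)}$ denotes translation. This space has dimension $2d\binom dp$. There are $(s-2^g+1)/2$ such pairs. So Proposition 3.1 and (5.1) give
$$b_{p+1,1}\le(s-2^g+1)\,d\binom dp\le\big(\max(\lambda-1,0)+O(\lambda/g)\big)D .$$

Lemma 2.1 (2) gives the matching lower bound, and then the formula for $b_{p,2}$. It also gives $\sum_{q\ge3}b_{n-q,q}\le\sum_{q\ge3}D_q=O((3/4)^g)D$. $\square$

**Remark 5.2.** No abelian variety satisfies $(N_p)$ much below our threshold. More precisely, let $g\ge11$ and $\eta=5(3/4)^g$, so that $\eta\le1/4$. If a polarized abelian $g$-fold satisfies $(N_p)$, then
$$h^0(L)\ge(1-\eta)(p+2)2^g .$$
To see this, put $\lambda_i=d/((i+2)2^g)$. Projective normality forces $d\ge2^{g+1}-1$, so $\lambda_0\ge1-\eta$. If $\lambda_p<1-\eta$, take the least $i$ with $\lambda_i<1-\eta$. Then $\lambda_i\ge\frac23\lambda_{i-1}\ge\frac12$, and Lemma 2.1 (2) gives $b_{i,2}>0$, a contradiction.

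Theorem 1.3 suggests that a general $(X,L)$ of type $(1,\dots,1,d)$ satisfies $(N_p)$ once $d\ge(1+o(1))(p+2)2^g$. Our argument bounds $b_{p,2}$ in this range but does not show that it vanishes.

**Remark 5.3.** We compare our results with earlier work.

(1) Aprodu and Lombardi [AL] prove vanishing theorems for $K_{p,1}$ for powers of ample line bundles on arbitrary abelian varieties. These concern the end of the resolution. For example, $K_{p,1}(X,L^2)=0$ for $g\ge3$ and $p\ge h^0(L^2)-2g+2$. Theorem 1.2 requires $(X,L)$ to be general of type $(1,\dots,1,d)$, and gives vanishing from about $p=h^0(L)/2^g$ on.

(2) The sufficient conditions for $(N_p)$ in [LPP], [Ji] and [I1] require $h^0(L)$ to be at least $(p+2)^g$. The last two use the basepoint-freeness threshold [JP], [Ca], which [I2] also applies to projective normality for other types. These results give exact vanishing of $K_{p,2}$. Theorem 1.3 gives only asymptotic vanishing, but from the threshold $(p+2)2^g$ on, which is optimal by Lemma 2.1.

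(3) Gross and Popescu [GP] study the equations of abelian surfaces through Stanley–Reisner degenerations, and they conjectured a bound for $(N_p)$ that is linear in $p$. Because $C$ is large, Theorem 1.2 (1) gives no information on surfaces.

(4) Several ideas in the proof have antecedents. The form $B$ is Voronoi's principal form of the first type. Viewing syzygies as sections on a self-product goes back to Green. The role of connected clusters parallels Hochster's formula [Ho], in which linear syzygies come from disconnected induced subcomplexes. The use of $\int(\hat r\omega)^3$ to control overlaps is analogous to the triangle condition in percolation [AN].

## Appendix. A convolution inequality

We use the following case of the sharp Hausdorff–Young inequality of Babenko and Beckner [Ba], [Be]. For $F\in L^{4/3}(\mathbb R)$,
$$\|\hat F\|_4^2\le2\cdot3^{-3/4}\,\|F\|_{4/3}^2 .$$
By Plancherel's theorem it implies
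$$\|F*F'\|_2\le2\cdot3^{-3/4}\,\|F\|_{4/3}\|F'\|_{4/3}.\tag{A.1}$$

Call a function $f\ge0$ on $\mathbb Z^h$ *spread* if $f(w)\le f(w-e_j)+f(w+e_j)$ for all $w$ and all standard basis vectors $e_j$. The convolution of a spread function with a nonnegative function is spread. Put
$$\gamma=2\cdot3^{-3/4}\sqrt{6/5}<0.97 .$$

**Lemma A.1.** *If $f$ is spread and $f'\ge0$, then $\|f*f'\|_2\le\gamma^h\|f\|_{4/3}\|f'\|_{4/3}$.*

*Proof.* Let $h=1$ and $a=f*f'$. Since $a$ is spread, $\sum a_k^2\le2\sum a_ka_{k+1}$. Let $F$ and $F'$ be the step functions equal to $f(k)$ and $f'(k)$ on $[k,k+1)$. Then $F*F'$ is linear between consecutive integers and takes the value $a_k$ at $k+1$. Hence
$$\|F*F'\|_2^2=\frac13\sum_k(a_k^2+a_ka_{k+1}+a_{k+1}^2)\ge\frac56\|a\|_2^2 ,$$
and the claim follows from (A.1).

For $h>1$, let $f_k$ and $f'_k$ be the restrictions to the slice with last coordinate $k$. Put $N(k)=\|f_k\|_{4/3}$ and $N'(k)=\|f'_k\|_{4/3}$. Each $f_k$ is spread, and $N$ is spread by the triangle inequality. By induction,
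$$\|(f*f')_k\|_2\le\sum_l\|f_l*f'_{k-l}\|_2\le\gamma^{h-1}(N*N')(k).$$
Now apply the case $h=1$ to $N$ and $N'$. $\square$

*Proof of Lemma 2.2.* The function $\kappa*\tilde\kappa$ is a product of copies of $(\frac14,\frac12,\frac14)$, one in each coordinate, so it is spread. Hence $f=r*r*\kappa*\tilde\kappa$ is spread. Put $U=\hat r\omega$. Then $\hat f=U^2$ and $\|f\|_1=\hat r(0)^2$. By Lemma A.1 and Hölder's inequality,
$$\int U^8=\|f*f\|_2^2\le\gamma^{2h}\|f\|_{4/3}^4\le\gamma^{2h}\|f\|_1^2\|f\|_2^2=\gamma^{2h}\,\hat r(0)^4\int U^4 .$$
Therefore
$$\int U^5\le\Big(\int U^4\Big)^{3/4}\Big(\int U^8\Big)^{1/4}\le\gamma^{h/2}\,\hat r(0)\int U^4 ,$$
and $\gamma^{1/2}<0.99$. $\square$

## References

[AL] M. Aprodu, L. Lombardi, *On the vanishing of weight one Koszul cohomology of abelian varieties*, arXiv:1506.08973.

[AN] M. Aizenman, C. M. Newman, *Tree graph inequalities and critical behavior in percolation models*, J. Statist. Phys. 36 (1984).

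[Ba] K. I. Babenko, *An inequality in the theory of Fourier integrals*, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961).

[Be] W. Beckner, *Inequalities in Fourier analysis*, Ann. of Math. 102 (1975).

[BL] C. Birkenhake, H. Lange, *Complex abelian varieties*, 2nd ed., Springer, 2004.

[Ca] F. Caucci, *The basepoint-freeness threshold and syzygies of abelian varieties*, Algebra Number Theory 14 (2020).

[DHS] O. Debarre, K. Hulek, J. Spandaw, *Very ample linear systems on abelian varieties*, Math. Ann. 300 (1994).

[EL] L. Ein, R. Lazarsfeld, *Asymptotic syzygies of algebraic varieties*, Invent. Math. 190 (2012).

[FG] L. Fuentes García, *Some results about the projective normality of abelian varieties*, Arch. Math. 85 (2005).

[GP] M. Gross, S. Popescu, *Equations of $(1,d)$-polarized abelian surfaces*, Math. Ann. 310 (1998).

[Gr] M. Green, *Koszul cohomology and the geometry of projective varieties*, I and II, J. Differential Geom. 19 and 20 (1984).

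[Ho] M. Hochster, *Cohen–Macaulay rings, combinatorics, and simplicial complexes*, in Ring theory II, Dekker, 1977.

[I1] A. Ito, *Higher syzygies on general polarized abelian varieties of type $(1,\dots,1,d)$*, arXiv:2011.09687.

[I2] A. Ito, *Projective normality and basepoint-freeness thresholds of general polarized abelian varieties*, arXiv:2204.10035.

[Ji] Z. Jiang, *Cohomological rank functions and syzygies of abelian varieties*, arXiv:2010.10053.

[JP] Z. Jiang, G. Pareschi, *Cohomological rank functions on abelian varieties*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[LPP] R. Lazarsfeld, G. Pareschi, M. Popa, *Local positivity, multiplier ideals, and syzygies of abelian varieties*, Algebra Number Theory 5 (2011).
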